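\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[T1]{fontenc}

\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thm1}{Theorem 1}
\newtheorem*{thm2}{Theorem 2}
\newtheorem*{thm3}{Theorem 3}

\newcommand{\FF}{\mathbb F}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Acal}{\mathcal A}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\Hcal}{\mathcal H}
\newcommand{\Lcal}{\mathcal L}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\Vcal}{\mathcal V}
\newcommand{\RIg}{R^{\mathrm{Ig}}}
\newcommand{\mult}{\mathrm{mult}}
\DeclareMathOperator{\Ha}{Ha}
\DeclareMathOperator{\ha}{ha}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
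\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Sp}{Sp}

\begin{document}

\title{Non-finite generation and transcendental growth of mod $p$ automorphic forms on unitary Shimura varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the ring of mod $p$ automorphic forms of all weights for $\GU(r,s)$, $r\geq s\geq 2$, is not finitely generated at any split prime of good reduction, nor at any odd inert one if $r\geq s+2$. For $\GU(2,2)$ at a split prime, we count asymptotically the forms modulo those divisible by a partial Hasse invariant, in an explicit range of weights. The answer involves a Jacobi theta constant evaluated at $1/p$. It follows that dimensions of spaces of mod $p$ automorphic forms can grow with a transcendental leading coefficient.
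\end{abstract}

\section*{Introduction}

Let $S_K$ be the geometric special fiber of a Hodge-type Shimura variety at a prime $p$ of good reduction, and let $\Vcal_I(\lambda)$ be the automorphic vector bundle of weight $\lambda$. The mod $p$ automorphic forms of all weights make up a graded ring
\[
R_K=\bigoplus_{\lambda\in X^*(T)}H^0(S_K,\Vcal_I(\lambda)).
\]
Goldring and Koskivirta have developed a program to understand these forms through the stack of $G$-zips. Their cone conjecture \cite{GK18} predicts that, up to positive multiples, the same weights occur in $R_K$ and in the analogous ring $R_{\mathrm{zip}}$ of that stack. It was proved for Hilbert modular varieties in \cite{DK,GK18}, for $\GSp(6)$ with $p\geq5$ and most unitary groups in at most four variables in \cite{GK22}, and for all Siegel varieties in \cite{Kos24b}. Extending a theorem of Diamond--Kassaei \cite{DK}, the paper \cite{GK22} also shows that near certain extremal rays of the cone, all forms are multiples of a partial Hasse invariant. Koskivirta conjectured that $R_{\mathrm{zip}}$ is finitely generated, and proved this for $\Sp(4)$ and for the forms of $\GL_3$ (\cite{Kos19,Kos24a}).

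These results say which weights occur. The next questions are how many forms there are in each weight, and whether $R_K$ itself is finitely generated. Over $\mathbb C$, finite generation already fails for Siegel modular forms of degree two (Grundh, see \cite{vdG}), where a boundary ray of the cone of weights is missing. This obstruction disappears modulo $p$: in every case where \cite{GK22} determines the cone, it is rational polyhedral. Finite generation would mean that the automorphic line bundles on the flag space of $S_K$ behave as on a Mori dream space. It would also force $\dim H^0(S_K,\Vcal_I(\lambda))$ to be piecewise quasi-polynomial in $\lambda$. We show that both properties fail.

\begin{thm1}[Theorem \ref{thm-main}]
Let $S_K$ be attached to $\GU(r,s)$ for an imaginary quadratic field, with $r\geq s\geq 2$. Assume that $p$ is split, or that $p$ is odd and inert and $r\geq s+2$. Then $R_K$ is not finitely generated.
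\end{thm1}

The smallest case is $\GU(2,2)$ at a split prime. Its cone is as simple as possible, since it is spanned by the weights of partial Hasse invariants and units (\cite[\S4.2.5]{GK22}). Here we can measure the failure exactly. Let $\Ecal^\vee$ be one of the two summands of the Hodge bundle, and put
\[
\omega=\det\Ecal^\vee,\qquad M_{j,k}=H^0(S_K,\Sym^j(\Ecal^\vee)\otimes\omega^k).
\]
There is a partial Hasse invariant $\Ha_\alpha\in M_{p+1,-1}$. Let $d=(\omega^4)\in\QQ_{>0}$ be the degree of the minimal compactification, and define
\[
\mathsf V=\frac{(p+1)d}{2}\left(p^2+1+\frac{p^3-1}{p}\,\vartheta^2\right),
\qquad \vartheta=\sum_{n\geq0}p^{-n(n+1)} .
\]
By Nesterenko's theorem, $\mathsf V$ is transcendental.

\begin{thm2}[Theorem \ref{thm-quot}]
For $\GU(2,2)$ at a split prime, as $k\to\infty$ and uniformly in $j\geq p^2k$,
\[
\dim\bigl(M_{j,k}/\Ha_\alpha M_{j-p-1,k+1}\bigr)=\mathsf V\,\frac{k^4}{4!}+o(k^4).
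\]
\end{thm2}

\begin{thm3}[Theorem \ref{thm-dim}]
In the same setting, there is a real number $\kappa$ such that for all integers $k\geq1$ and $j\geq p^2k$,
\[
\lim_{m\to\infty}\frac{\dim M_{mj,mk}}{m^5/5!}=\kappa\,(j+(p+1)k)^5-\mathsf V k^5 .
\]
This limit is transcendental for all ratios $j/k\geq p^2$, with at most one exception.
\end{thm3}

In characteristic zero the same limit is rational. So, outside the possible exception, a positive proportion of these forms do not lift.

We explain the method. Let $Z$ be the variety of lines in $\Ecal$ that are stable under the Hasse--Witt operator. An interpolation formula shows that forms on $Z$ extend to forms on $S_K$ after multiplication by a power of a Hasse invariant $f$. The divisor $\{f=0\}$ carries a partial Frobenius $\tau$ of infinite order, which is an isomorphism in codimension one. Hecke correspondences at $p$ extend the powers of $\tau$ from this divisor to $Z$. They produce a sequence of forms whose expansions along a formal surface eventually leave every finitely generated subring. For $\GU(2,2)$, the powers of $\tau$ give an infinite chain of flops, and $\vartheta^2$ arises as the sum of their contributions.

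Several ideas come from earlier work. Twisting the formal part of a $p$-divisible group by Frobenius goes back to Harris--Taylor \cite{HT}, and Hecke operators at $p$ on partially ordinary loci are central in Pilloni's higher Hida theory \cite{Pil}. The trivialization of the Hodge bundle on the ordinary locus is used to study $R_K$ in \cite{Kos24b}. Our chain of flops resembles the Calabi--Yau examples of Oguiso and Lesieutre \cite{Og,Les}. Irrational and transcendental volumes were constructed on other varieties in \cite{Cut,KLM}, and non-finite generation of rings of complex Siegel--Jacobi forms is proved in \cite{BBHJ}.

We do not compute $\kappa$, and we do not decide finite generation for Siegel varieties. For those, the analogue of Lemma \ref{lem-newton}(3) is false because of Moret-Bailly families.

\section{Unitary Shimura varieties}

\subsection{Notation}

Put $\FF=\overline\FF_p$. Fix an imaginary quadratic field $\mathbf E$ and a hermitian space of signature $(r,s)$, $r\geq s\geq2$. We are always in one of two cases.
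\begin{itemize}
\item \emph{Split case}: $p=\mathfrak p\overline{\mathfrak p}$ in $\mathbf E$. Put $q=p$ and $\Ocal=\ZZ_p$.
\item \emph{Inert case}: $p$ is odd and inert, and $r\geq s+2$. Put $q=p^2$ and $\Ocal=W(\FF_q)$.
\end{itemize}
Let $S=S_K$ be the fiber over $\FF$ of Kottwitz's moduli scheme \cite{Kot}, for a neat level which is hyperspecial at $p$. It is smooth of dimension $rs$ and may be disconnected. The Lie algebra of the universal abelian scheme $\Acal$ is the sum of two eigenspaces $\Ecal$ and $\Ecal'$, of ranks $s$ and $r$. In the split case, $X$ denotes $\Acal[\mathfrak p^\infty]$, with $\mathfrak p$ chosen so that $\Lie X=\Ecal$. In the inert case, $X$ denotes $\Acal[p^\infty]$ with its $\Ocal$-action and polarization.

Put $\omega=\det\Ecal^\vee$. Up to torsion, $\omega^2$ is the Hodge line bundle. Hence a power of $\omega$ extends to an ample line bundle on the minimal compactification $S^{\min}$. The latter is normal and projective, and its boundary has codimension $r+s-1\geq3$ (\cite{Lan}).

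Let $F$ be the $p$-th power operation on $\Lie\Acal$. Let $\Phi$ be the $q$-linear endomorphism of $\Ecal$ given by $F$ in the split case and by $F^2$ in the inert case. The $\mu$-ordinary Hasse invariant is $\Ha=\det\Phi\in H^0(S,\omega^{q-1})$. Write $D=\dv(\Ha)$. For a geometric point $x$, let $m(x)$ be the stable rank of $\Phi$ at $x$. It equals the $\Ocal$-height of the multiplicative part of $X_x$.

Let $\PP\to S$ be the bundle of lines in $\Ecal$, with tautological line $\ell$. Put $\Lcal(j,k)=\ell^{-j}\otimes\omega^k$ and, for $j\geq 0$,
\[
M_{j,k}=H^0(\PP,\Lcal(j,k))=H^0(S,\Sym^j(\Ecal^\vee)\otimes\omega^k).
\]
These spaces are graded pieces of $R_K$.

Divisors have rational coefficients, and $\sim$ denotes $\QQ$-linear equivalence. Accordingly, we allow rational powers of functions and sections. Purely inseparable base change does not affect these notions.

\subsection{Modifications}

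Let $x$ be a point of $S$ with values in a scheme, and let $\rho\colon X_x\to X'$ be a quasi-isogeny to a group of the same signature. In the inert case we require $\rho$ to respect the $\Ocal$-actions and the principal polarizations. Then $\rho$ determines a point $x'$ of $S$ with $X_{x'}=X'$, which we call a \emph{modification} of $x$. It has \emph{depth} $\leq n$ if $p^n\rho$ and $p^n\rho^{-1}$ are isogenies.

Let $\Fr\colon X\to X^{(q)}$ be the relative Frobenius in the split case, and $p^{-1}$ times the relative $q$-Frobenius in the inert case. It respects all structures.

If $x$ is a $\mu$-ordinary geometric point, then $\Lambda=\Hom(\mu_{p^\infty},X_x)$ is a free $\Ocal$-module of rank $s$, and $\Lambda/p$ is the space of $\Phi$-fixed vectors of $\Ecal_x$. Each lattice $\Lambda'\subset\Lambda[1/p]$ gives a modification: replace the factor $\Lambda\otimes\mu_{p^\infty}$ by $\Lambda'\otimes\mu_{p^\infty}$, and in the inert case change the \'etale factor dually. The lattice $p^{-1}\Lambda$ gives $\Fr$.

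Over a complete local ring, or over a perfect scheme on which $m$ is constant, $X$ has a maximal multiplicative subgroup $X^{\mult}$. Put $X^\flat=X/X^{\mult}$ in the split case. In the inert case put $X^\flat=X^0/X^{\mult}$, where $X^0$ is the connected part. Over a perfect scheme, $X^\flat$ is canonically a direct factor of $X$.

\subsection{Strata of small codimension}

The two lemmas below are proved in \S\ref{sec-proof-strata}.

\begin{lemma}\label{lem-newton}
\begin{enumerate}
\item[(1)] For $i=0,1,2$, the locus $\{m\leq s-i\}$ is the closure of a single Newton stratum $S_i$, on which $m=s-i$. The stratum $S_0$ is the $\mu$-ordinary locus.
\item[(2)] The group $X$ is geometrically constant on $S_1$.
\item[(3)] At a geometric point of $S_2$, the kernel of $\Phi$ is a line, and there are only finitely many modifications of bounded depth.
\end{enumerate}
\end{lemma}

Let $U$ be the open set $\{m\geq s-1\}\cup S_2$, from which we remove, in the inert case, the locus where $F$ is not injective on $\Ecal$. Let $Z\subset\PP|_U$ be the scheme of $\Phi$-stable lines, with projection $\pi\colon Z\to U$. The action of $\Phi$ on $\ell$ is a section $f\in H^0(Z,\Lcal(q-1,0))$. We have
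\[
\pi^*D=D_1+D_0,\qquad D_1=\dv(f),\qquad D_0=\dv(\det\Phi|_{\Ecal/\ell}).
\]
The intersection $D_0\cap D_1$ lies over $\{m\leq s-2\}$.

\begin{lemma}\label{lem-Z}
The set $U$ contains $S_0$ and $S_1$, and its complement has codimension $\geq3$. The schemes $Z$ and $D_1$ are smooth, $\pi$ is finite, and $D_1\to D\cap U$ is bijective on geometric points.
\end{lemma}

Let $N$ be the normalization, in the function fields of $D_1$, of the closure of $D_{\mathrm{red}}$ in $S^{\min}$. It is normal and projective, and contains $D_1$ as an open subset whose complement has codimension $\geq2$. We identify Weil divisors on $D_1$ and on $N$.

By Lemma \ref{lem-newton}(2), $D_{\mathrm{red}}$ is the closure of an Ekedahl--Oort stratum containing $S_1$. This closure carries a Hasse invariant (\cite{Box,GK19}), that is, a section of a positive power of $\omega$, defined in terms of $\Acal[p]$, whose non-vanishing locus is that stratum. Let $\ha$ be its rational power of weight $\omega^{q-1}$, and let $H$ be the divisor of $\ha$ on $N$.

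\section{Forms on the variety of stable lines}

\subsection{Extension to $S$}

\begin{lemma}\label{lem-ext}
Let $e\geq1$ and $j=q^{s-1}e$. Let $g\in H^0(Z,\Lcal(j,k))$ be of the form $f^ig_0$, with $g_0\in H^0(Z,\Lcal(j_0,k))$ and $j_0\leq e$. Then $g$ is the restriction of an element of $M_{j,k}$.
\end{lemma}

\begin{proof}
Over $S_0$, the $\Phi$-fixed vectors give \'etale locally an $\FF_q$-structure on $\Ecal$. View $g$ as a homogeneous function of degree $j$ on the nonzero fixed vectors $\xi$, with values in $\omega^k$. Note that $f(\xi)=1$. Put
\[
G=\sum_{\xi \bmod \FF_q^\times} g(\xi)\prod_{\eta(\xi)=1}\eta^e,
\]
where the product is over the $q^{s-1}$ $\FF_q$-rational linear forms with $\eta(\xi)=1$. Each term is independent of the representative $\xi$, so $G$ is a section of $\Sym^j(\Ecal^\vee)\otimes\omega^k$ over $S_0$. The product vanishes on every fixed vector outside $\FF_q\xi$. Hence $G$ restricts to $g$.

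It remains to see that $G$ is regular at a generic point of $D$. Extend the valuation $v$ of this point to an algebraic closure. Since $m=s-1$ there, the integral fixed vectors form a hyperplane. It spans a direct summand of $\Ecal$, and $\Phi$ acts on the quotient line by a unit times $\Ha$. The identity $\eta\circ\Phi=\eta^q$ gives $v(\eta)\geq0$ for all $\eta$, and $v(\eta)=v(\Ha)/(q-1)$ if $\eta\neq0$ kills the hyperplane.

The terms with $\xi$ integral are therefore integral. Otherwise, evaluating $f$ at the line of $\xi$ in an integral basis, we find
\[
0>v(\xi)=-\frac{v(f)}{q-1}\geq-\frac{v(\Ha)}{q-1},
\qquad v(g(\xi))=v(g_0(\xi))\geq e\,v(\xi).
\]
In this case one of the forms $\eta$ in the product kills the hyperplane, and $\eta^e$ cancels the pole.
\end{proof}

For $k\geq0$, let $\RIg_k$ be the space of regular functions on $\pi^{-1}(S_0)$ whose poles on $Z\setminus D_1$ are bounded by $kD_0$. Thus $\RIg=\bigoplus_k\RIg_k$ is a ring of scalar-valued forms on the partial Igusa variety $Z\setminus D_1$.

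\begin{corollary}\label{cor-red}
If $R_K$ is finitely generated, then so is $\RIg$.
\end{corollary}

\begin{proof}
By Gordan's lemma, the subring $\bigoplus_{j,k\geq0}M_{(q-1)j,(q-1)k}$ is then finitely generated. It maps to $\RIg$ by $G\mapsto G|_Z/(f^j\Ha^k)$. If $g\in\RIg_k$, then $g_0=gf^i\Ha^k$ is regular on $Z$ for some $i\geq1$. Lemma \ref{lem-ext} with $e=(q-1)i$ shows that $g$ is in the image.
\end{proof}

\subsection{The partial Frobenius}

On the perfection of $\{m=s-1\}$, let $\tau$ be the modification which applies $\Fr$ to $X^\flat$ and leaves the other factors unchanged. It is an automorphism. Hence it acts on the perfected function fields of $N$.

\begin{lemma}\label{lem-tau}
The map $\tau$ permutes the valuations of the prime divisors of $N$, up to positive rational factors. It preserves the finite set of prime divisors not meeting $S_1$.
\end{lemma}

\begin{proof}
The first assertion is clear for divisors meeting $\{m=s-1\}$. Any other prime divisor has its generic point over a point $x\in S_2$ of codimension two in $S$. Good reduction is invariant under isogeny, and homomorphisms of abelian schemes extend over discrete valuation rings. So the transform of the valuation by $\tau^{\pm1}$ has a center $x'\in S$, and $x$ is geometrically a modification of $x'$. By Lemma \ref{lem-newton}(3), $x$ is algebraic over the residue field of $x'$, and conversely. Thus $x'$ also has codimension two, and the transformed valuation is centered at a prime divisor of $N$. The second assertion holds because modifications preserve Newton polygons.
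\end{proof}

Consequently $\tau^*$ acts invertibly on the divisors of $N$. It preserves effectivity and linear equivalence.

\subsection{Hecke correspondences}

Define divisors on $Z$ by
\[
P=D_1+\frac{D_0}{q+1},\qquad Q=\frac{qD_0}{q+1},\qquad
\Theta_n=q^nP+q^{-n}Q=q^nD_1+k_nD_0,
\]
where $k_n=(q^n+q^{1-n})/(q+1)$. Note that $\Theta_0=\pi^*D$. Call a section $\phi\in H^0(S,\omega^{(q-1)e})$, $e\geq1$, \emph{general} if it does not vanish identically on any component of $D$ or of $S$.

\begin{proposition}\label{prop-hecke}
For $n\geq0$ and $\phi$ general, there is an effective divisor $\Delta_n(\phi)\sim\Theta_n$ on $Z$, containing no component of $D_1$, such that
\[
\Delta_n(\phi)|_{D_1}=\tfrac1e\,\tau^{n*}\dv(\phi|_N).
\]
In particular $\Theta_n|_{D_1}\sim\tau^{n*}H$.
\end{proposition}

\begin{proof}
We may assume $n\geq1$, and we treat each component of $Z$ separately. At its geometric generic point $x$, the line $\ell$ gives a line in $\Lambda/p$. For each free rank one summand of $\Lambda/p^n$ lifting this line, choose a generator $\xi\in\Lambda$. Let $x_\xi$ be the modification given by $\Lambda+p^{-n}\Ocal\xi$. Let $T$ be the normalization of the component in a finite normal extension over which all the $x_\xi$ are defined.

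\emph{Step 1: a local computation.} Let $V$ be a complete discrete valuation ring with algebraically closed residue field, mapping to $T$ with generic point over $S_0$. Then $x_\xi$ and the quasi-isogeny extend over $V$. Suppose that $m=s-1$ at the closed point. The subgroup $X^{\mult}$ over $V$ corresponds to the kernel of a surjection $\eta\colon\Lambda\to\Ocal$, and
\[
\eta(\Lambda+p^{-n}\Ocal\xi)=p^{-i}\Ocal,\qquad i=n-\min(n,\ord_p\eta(\xi)).
\]
On the generic fiber of $X^\flat$, the quasi-isogeny thus gives the same modification as $\Fr^i$. A quasi-isogeny over $V$ which is generically an isomorphism is an isomorphism. Hence $X^\flat_{x_\xi}=(X^\flat_x)^{(q^i)}$ over $V$, and
\begin{equation}\label{eq-local}
v(\Ha(x_\xi))=q^i\,v(\Ha(x)).
\end{equation}
The multiplicative and \'etale factors of the special fiber have finitely many modifications of depth $\leq n$. So the special fiber of $x_\xi$ lies in a finite set which depends only on that of $x$. If $\eta(\xi)$ is a unit, then $X^{\mult}$ is unchanged and $x_\xi=\tau^n(x)$ on the special fiber.

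\emph{Step 2: each $x_\xi$ is a morphism $T\to S$.} Every closed point of the closure of its graph in $T\times S^{\min}$ is reached by some $V$ as above, so this closure lies in $T\times S$. Its fibers over $T$ are finite, by Step 1 over $\{m=s-1\}$ and by Lemma \ref{lem-newton}(3) over $S_2$. We conclude by Zariski's main theorem.

\emph{Step 3: averaging.} We compute the mean over $\xi$ of the divisors $x_\xi^*D$ by \eqref{eq-local}. Along a prime divisor over $D_1$, the element $\eta(\xi)$ is a unit and $i=n$. Along a prime divisor over $D_0$, we can choose the generators $\xi$ so that $\eta(\xi)$ is equidistributed in $p\Ocal/p^n\Ocal$. The mean of $q^i$ is then
\[
(q-1)\sum_{a=1}^{n-1}q^{-a}q^{n-a}+q^{1-n}=k_n .
\]
So the mean of the $x_\xi^*D$ is the pullback of $\Theta_n$. The geometric mean $g$ of the functions $x_\xi^*(\phi^{1/e}/\Ha)$ is Galois invariant, and hence descends to $Z$. Put $\Delta_n(\phi)=\dv(g)+\Theta_n$. Its pullback to $T$ is the mean of the effective divisors $\frac1e x_\xi^*\dv(\phi)$. On the preimage of $D_1$ every $x_\xi$ agrees generically with $\tau^n$, which gives the restriction formula.
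\end{proof}

\subsection{Divisibility}

Choose $n_0\geq1$ such that $\tau^{n_0}$ fixes each component of $N$ and each prime divisor not meeting $S_1$.

\begin{proposition}\label{prop-div}
There is a decomposition $H=H_++H_-$ into effective divisors with
\[
P|_{D_1}\sim H_+,\qquad Q|_{D_1}\sim H_-,\qquad \tau^{n*}H_\pm=q^{\pm n}H_\pm\quad(n\in n_0\ZZ).
\]
Let $C$ be a component of $N$ on which $H_-\neq0$. If $xH_++yH_-$ is equivalent on $C$ to an effective divisor, then $y\geq0$.
\end{proposition}

\begin{proof}
Group the components of $H$ as $H=\sum_\beta H_\beta$, where $\tau^{n_0*}H_\beta=\beta H_\beta$. By Proposition \ref{prop-hecke},
\[
q^{in_0}P|_{D_1}+q^{-in_0}Q|_{D_1}\sim\sum_\beta\beta^iH_\beta\qquad\text{for all }i\geq0.
\]
Distinct exponentials are linearly independent, and an effective principal divisor on $N$ is zero. This gives the first assertion. For the second, apply $\tau^{-n*}$ and take degrees with respect to $\omega$. We get $xq^{-n}\deg H_++yq^n\deg H_-\geq0$ on $C$ for all $n\in n_0\ZZ$. Let $n\to\infty$.
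\end{proof}

We will use this together with the identity
\begin{equation}\label{eq-PQ}
\nu D_1+kD_0=\nu P+yQ,\qquad y=\frac{(q+1)k-\nu}{q}.
\end{equation}

\section{Failure of finite generation}

\subsection{A formal surface}

Choose three $p$-divisible groups, with the same kind of structure as $X$:
\begin{itemize}
\item $X_1$ over $\FF[[u]]$, of signature $(r-s+1,1)$, generically $\mu$-ordinary, whose special fiber has the generic non-$\mu$-ordinary Newton polygon (the polygon $b_1$ of \S\ref{sec-proof-strata});
\item $X_2$ over $\FF[[t]]$, of signature $(1,1)$, generically ordinary with supersingular special fiber;
\item $X_3$ constant and ordinary, of signature $(s-2,s-2)$.
\end{itemize}
They exist because the $\mu$-ordinary locus is dense \cite{Wed}. Every $p$-divisible group over $\FF$ with the given structure and signature occurs on $S$ (\cite[Theorem 1.6]{VW}). By the Serre--Tate theorem, $X_1\times X_2\times X_3$ therefore comes from a map $\Spec\FF[[u,t]]\to S$. The line $\Ecal(X_1)$ is $\Phi$-stable, so we obtain
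\[
\iota\colon\Spec\FF[[u,t]][1/t]\to Z,\qquad \iota^*D_1=a\dv(u),\qquad\iota^*D_0=0,
\]
with $a\geq1$. This gives a homomorphism $\iota^*\colon\RIg\to\FF[[u,t]][1/ut]$.

Let $\gamma\in S(\FF[[t]])$ be the arc $u=0$. Its generic point lies in $S_1$, and $m=s-2$ at its closed point. Hence $c=\ord_\gamma(\ha)$ is finite and positive. Let $C$ be the component of $N$ containing the generic point of $\gamma$.

\begin{lemma}\label{lem-arc}
\begin{enumerate}
\item[(1)] For every $n\in n_0\ZZ$ there is a general $\phi$ with $\ord_\gamma\tau^{n*}(\phi^{1/e}/\ha)=-c$.
\item[(2)] Let $\psi$ be a nonzero rational function on $C$ with $\dv(\psi)+xH_++yH_-\geq0$. Then $y\geq0$. If $y=0$, then $\ord_\gamma\psi\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
At the generic point of $\gamma$, the map $\tau^n$ only modifies the constant factor $X_1|_{u=0}$. It replaces this factor by a Frobenius twist, which is isomorphic to it by \S\ref{sec-proof-strata}. So $\tau^n\gamma$ is an $\FF[[t]]$-point of $S$ with the same $p$-divisible group as $\gamma$. In particular,
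\[
\ord_{\tau^n\gamma}(\ha)=c\qquad\text{for all }n\in\ZZ .
\]
For (1), take $\phi$ nonzero at the closed point of $\tau^n\gamma$.

For (2), suppose first that $y=0$. Then $\tau^{-n*}\psi$ has poles bounded by $|x|q^{-n}H$, so its product with $\ha^{|x|q^{-n}}$ is regular on $C$. Hence
\[
\ord_\gamma\psi=\ord_{\tau^n\gamma}(\tau^{-n*}\psi)\geq-|x|q^{-n}c\qquad(n\in n_0\ZZ).
\]
Letting $n\to\infty$ gives $\ord_\gamma\psi\geq0$. If $H_-$ were zero on $C$, this would apply to $\phi^{1/e}/\ha$ and contradict (1). So $H_-\neq0$ on $C$, and Proposition \ref{prop-div} gives $y\geq0$ in general.
\end{proof}

\subsection{Main theorem}

\begin{theorem}\label{thm-main}
The rings $\RIg$ and $R_K$ are not finitely generated over $\FF$.
\end{theorem}

\begin{proof}
By Corollary \ref{cor-red}, it suffices to treat $\RIg$.

\emph{Step 1: leading terms.} Let $g\in\RIg_k$ satisfy $\iota^*g\neq0$, and write $\iota^*g=\sum_i g_i(t)u^i$. Let $\nu$ be the order of the pole of $g$ along $C\cap D_1$, and let $y$ be as in \eqref{eq-PQ}. The components of $D_1$ are disjoint, so $\dv(g)+\nu D_1+kD_0$ restricts to an effective divisor on $C$. By Proposition \ref{prop-div} it can be written as
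\[
\dv(\psi_g)+\nu H_++yH_-,
\]
with $\psi_g$ unique up to a constant. We claim that $g_i=0$ for $i<-a\nu$, and that
\begin{equation}\label{eq-lead}
\ord_t g_{-a\nu}=\ord_\gamma\psi_g+\lambda(\nu,k)
\end{equation}
for a linear form $\lambda$ independent of $g$. Both sides may be $+\infty$.

To see this, fix a rational function $w$ on $Z$ which is a local equation of $D_1$ at the generic point of $\gamma$. Then $gw^\nu$ is regular at that point. The divisor of $(gw^\nu)|_C/\psi_g$ is
\[
\nu H_++yH_-+\nu(\dv(w)-D_1)|_C-kD_0|_C .
\]
This expression is linear in $(\nu,k)$, is always principal, and avoids the generic point of $\gamma$. Since $\iota^*w$ is $u^a$ times a unit of $\FF[[u,t]]_{(u)}$, the claim follows.

\emph{Step 2: a bound for each form.} By Lemma \ref{lem-arc}(2) and \eqref{eq-lead}, every $g\in\RIg_k$ satisfies
\[
g_i=0\ \text{ for }i<-a(q+1)k,\qquad \ord_t g_{-a(q+1)k}\geq k\lambda(q+1,1).
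\]
For $\epsilon>0$, let $v_\epsilon$ be the monomial valuation with $v_\epsilon(u)=1$ and $v_\epsilon(t)=\epsilon$. The exponents of $t$ in $\iota^*g$ are bounded below. Hence, for all sufficiently small $\epsilon$ depending on $g$,
\begin{equation}\label{eq-bound}
v_\epsilon(\iota^*g)\geq k\beta_\epsilon,\qquad\text{where }\ \beta_\epsilon=-a(q+1)+\epsilon\lambda(q+1,1).
\end{equation}
Suppose that $\RIg$ is finitely generated. Then a single $\epsilon>0$ works for a finite set of homogeneous generators, and therefore for all homogeneous $g$.

\emph{Step 3: the Hecke translates violate the bound.} Let $n>0$ be a multiple of $n_0$, and choose $\phi$ as in Lemma \ref{lem-arc}(1). Write $\Delta_n(\phi)=\dv(g)+\Theta_n$. A power of $g$ lies in $\RIg$. Since \eqref{eq-lead} and \eqref{eq-bound} are homogeneous, they apply to $g$, with
\[
k=k_n,\qquad\nu=q^n=(q+1)k-q^{1-n},\qquad\psi_g=\tau^{n*}(\phi^{1/e}/\ha).
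\]
We obtain
\[
v_\epsilon(\iota^*g)\leq-a\nu+\epsilon\bigl(\lambda(\nu,k)-c\bigr)
=k\beta_\epsilon+q^{1-n}\bigl(a-\epsilon\lambda(1,0)\bigr)-\epsilon c .
\]
For large $n$ this contradicts \eqref{eq-bound}.
\end{proof}

\section{The case $(r,s)=(2,2)$}\label{sec-22}

In this section $r=s=2$ and $p$ is split. The variety $Z$ is cut out in $\PP|_U$ by the partial Hasse invariant $\Ha_\alpha\in M_{p+1,-1}$, given by $\xi\mapsto\xi\wedge\Phi(\xi)$.

\subsection{Volumes on $N$}

Write classes of line bundles additively, and let $h$ be the class of $\ell^{-1}$. Then $D_1\sim(p-1)h$ and $D_0\sim(p-1)(\omega-h)$. The class of $\Theta_n/(p-1)$ is
\[
\omega_n=k_n\omega+j_nh,\qquad k_n=\frac{p^n+p^{1-n}}{p+1},\qquad j_n=pk_n-p^{1-n}.
\]
It restricts to $\tau^{n*}\omega$ on $N$. The slopes $j_n/k_n$ increase from $0$ towards $p$. Put
\[
\sigma=p+p^{-1},\qquad \Psi(a,b)=a^3+\tfrac32\sigma\,ab(a+b)+b^3 .
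\]
For a divisor class $L$ on $N$, write $\vol_N(L)=\limsup_m 3!\,h^0(N,mL)/m^3$. The next lemma is proved in \S\ref{sec-proof-vol}.

\begin{lemma}\label{lem-vol}
\begin{enumerate}
\item[(1)] For $n\geq0$ there is a normal projective model $N_n$ of $N$, isomorphic to it in codimension one, on which $(\tau^n,\tau^{n+1})$ is, up to Frobenius, a finite morphism to $S^{\min}\times S^{\min}$.
\item[(2)] On each component $C$ of $N$, the volume of $a\omega_n+b\omega_{n+1}$ is $(\omega^3\cdot C)\Psi(a,b)$ for $a,b\geq0$.
\item[(3)] We have $\displaystyle (p+1)d+\frac4{p-1}\int_0^p\vol_N(\omega+th)\,dt=\mathsf V$.
\end{enumerate}
\end{lemma}

\begin{corollary}\label{cor-div}
If $j>pk$, every section of $\Lcal(j,k)$ on $Z$ is divisible by $f$.
\end{corollary}

\begin{proof}
If $H_-$ vanished on a component of $N$, we would have $\omega_1\sim p\omega_0$ there, contrary to Lemma \ref{lem-vol}(2). The class of $\Lcal(j,k)^{p-1}$ is $(j+k)D_1+kD_0$. By Proposition \ref{prop-div} and \eqref{eq-PQ}, it has no nonzero section on $D_1$.
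\end{proof}

The inequality has the same shape as that of Diamond--Kassaei \cite{DK}. Proposition \ref{prop-hecke} shows that the constant $p$ is optimal.

\begin{proposition}\label{prop-Zdim}
As $k\to\infty$ and uniformly in $j\geq pk$,
\[
h^0(Z,\Lcal(j,k))=\mathsf V\,k^4/4!+o(k^4).
\]
\end{proposition}

\begin{proof}
Let $W_{j,k}$ be the image of $H^0(Z,\Lcal(j,k))$ in $H^0(D_1,\Lcal(j,k))$. We claim that
\begin{equation}\label{eq-W}
3!\,\dim W_{j,k}/k^3\longrightarrow\vol_N(\omega+th)\qquad\text{if }k\to\infty\text{ and }j/k\to t\in(0,p).
\end{equation}

First fix a sufficiently divisible $L=jh+k\omega=a\omega_n+b\omega_{n+1}$ with $a,b>0$. Then $L$ is ample on $N_n$, and $\bigoplus_mW_{mj,mk}$ is a subalgebra of its section ring. The divisors $a\Delta_n(\phi)+b\Delta_{n+1}(\phi')$ provide elements of this subalgebra with no common zero on $N_n$. So the section ring is finite over it. The extension is also birational. Indeed, $\omega$ is ample on the quasi-projective scheme $Z$. For small rational $\delta>0$, Proposition \ref{prop-hecke} gives a section of a multiple of $L-\delta\omega$ which vanishes on no component of $D_1$. Its products with sections of powers of $\omega$ embed a dense open subset of $D_1$. The Hilbert functions of the two algebras therefore have the same leading term along sufficiently divisible $m$.

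By ampleness of $\omega$, there is an integer $\nu\geq1$ such that $\Lcal(j',k')$ is globally generated on $Z$ whenever $k'\geq \nu(|j'|+1)$. For such $(j',k')$ we have $\dim W_{j+j',k+k'}\geq\dim W_{j,k}$. Comparing with multiples of nearby classes $L$ as above, and using the continuity of the volume in Lemma \ref{lem-vol}(2), we get \eqref{eq-W}. We also get $\dim W_{j,k}=O(k^3)$ for $0\leq j\leq pk$.

The kernel of the restriction to $D_1$ is $f\cdot H^0(Z,\Lcal(j-p+1,k))$, and $W_{j,k}=0$ for $j>pk$. For fixed $0\leq j_0<p-1$ we have
\[
h^0(Z,\Lcal(j_0,k))=(p+1)d\,k^4/4!+o(k^4),
\]
because $Z$ is a finite cover of degree $p+1$ of $U$, whose complement in $S^{\min}$ has codimension $\geq2$. Now add the dimensions of the spaces $W_{j_0+i(p-1),k}$ for $i\geq1$. By dominated convergence, the total has the leading coefficient computed in Lemma \ref{lem-vol}(3).
\end{proof}

\subsection{Dimensions of spaces of automorphic forms}

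\begin{theorem}\label{thm-quot}
As $k\to\infty$ and uniformly in $j\geq p^2k$,
\[
\dim\bigl(M_{j,k}/\Ha_\alpha M_{j-p-1,k+1}\bigr)=\mathsf V\,k^4/4!+o(k^4).
\]
\end{theorem}

\begin{proof}
The quotient is the image of $M_{j,k}$ in $H^0(Z,\Lcal(j,k))$. If $j=pe$ with $e\geq pk\geq1$, this image is the whole space, by Corollary \ref{cor-div} and Lemma \ref{lem-ext}.

For general $j$, fix $k'\geq1$ such that each $M_{j',k'}$ with $0\leq j'<p$ contains a form vanishing on no component of $Z$. Take $j'\equiv j \pmod p$. For $k>k'$, multiplication by this form embeds $H^0(Z,\Lcal(j-j',k-k'))$ into the image. Proposition \ref{prop-Zdim} now gives matching upper and lower bounds.
\end{proof}

\begin{theorem}\label{thm-dim}
There is a real number $\kappa$ such that for all $k\geq1$ and $j\geq p^2k$,
\[
\lim_{m\to\infty}5!\,\dim M_{mj,mk}/m^5=\kappa\,(j+(p+1)k)^5-\mathsf Vk^5 .
\]
For all but at most one ratio $j/k\geq p^2$, this limit is transcendental, and the forms which lift to characteristic zero have codimension $\gg m^5$ in $M_{mj,mk}$.
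\end{theorem}

\begin{proof}
By Koecher's principle \cite{LanK}, $M_{J,0}$ is the space of sections of $\ell^{-J}$ on the extension of $\PP$ to a toroidal compactification. So $\kappa=\lim_J5!\dim M_{J,0}/J^5$ exists (\cite{LM}). Put $J=j+(p+1)k$. Apply Theorem \ref{thm-quot} to the weights $(mJ-(p+1)i,\,i)$ for $0\leq i<mk$. For each fixed $i$, the dimension of the quotient is bounded independently of $m$ by Corollary \ref{cor-div}. Summing gives
\[
\dim M_{mJ,0}-\dim M_{mj,mk}=\mathsf V\,(mk)^5/5!+o(m^5),
\]
which proves the formula.

We have $2p^{-1/4}\vartheta=\theta_2(1/p)$ in Jacobi's notation. By Nesterenko's theorem \cite{Nes}, the values of the Eisenstein series $E_4$ and $E_6$ at the nome $p^{-2}$ are algebraically independent. They are rational polynomials in $\theta_2(1/p)$ and $\theta_3(1/p)$. Hence $\vartheta$ and $\mathsf V$ are transcendental. If the limit were algebraic for two different ratios, solving the two linear equations would make $\mathsf V$ algebraic.

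In characteristic zero, the canonical extension of the Hodge bundle is nef, and so is $\Lcal(j,k)$. The corresponding limit is thus the rational number $(jh+k\omega)^5$. By semicontinuity, the transcendental limit modulo $p$ is strictly larger.
\end{proof}

\section{Proofs}

\subsection{The strata}\label{sec-proof-strata}

\begin{proof}[Proof of Lemma \ref{lem-newton}]
The argument for (2) also applies when $s=1$, as needed in Lemma \ref{lem-arc}. We use covariant Dieudonn\'e modules. In the split case, the Newton polygon of $V$ has integral break points and lies above the polygon with slopes $(0^r,1^s)$. The lowest such polygon with $m\leq s-i$ is
\[
b_i=\Bigl(0^{r-1},\bigl(\tfrac i{i+1}\bigr)^{i+1},1^{s-i}\Bigr).
\]
In the inert case, consider $V^2$ on either $\Ocal$-eigenspace. Its Newton polygon is symmetric and has integral break points. Its Hodge polygon, and hence its Newton polygon, lies above $(0^s,1^{r-s},2^s)$. The lowest possibility with $m\leq s-i$ is
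\[
b_i=\Bigl(0^{s-i},\bigl(\tfrac1{i+1}\bigr)^{i+1},1^{r-s-2},\bigl(2-\tfrac1{i+1}\bigr)^{i+1},2^{s-i}\Bigr).
\]
These polygons are realized by the groups described below. The closure of a Newton stratum is the union of the strata whose polygons lie on or above its own (\cite[Theorem 1.1]{Ham}). This proves (1).

Let $X$ have polygon $b_i$, $i\geq1$, over an algebraically closed field. In the split case, $X$ is the product of an \'etale group and the dual of a one-dimensional group $Y$.

In the inert case, the break point $(s+1,1)$ lies on the Hodge polygon. The Hodge--Newton decomposition (\cite[Theorem 1.6.1]{Katz}) and duality give
\[
X=Y\times X_{1/2}\times Y^\vee .
\]
Here $Y$ is one-dimensional of $\Ocal$-height $s+1$, and $X_{1/2}$ is supersingular. If $\Ecal(Y)$ has rank $\delta\in\{0,1\}$, then $\Ecal(Y^\vee)$ has rank $s+\delta$. This forces $\delta=0$ and $\Ecal(X_{1/2})=0$. So $p^{-1}V^2$ is bijective on the Dieudonn\'e module of $X_{1/2}$. Taking its fixed points identifies such groups with unimodular hermitian $\Ocal$-lattices, of which there is one in each rank.

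A one-dimensional formal $\Ocal$-module is determined by its height. This proves (2). The group $Y$ has finitely many subgroup schemes of each order, and there are finitely many $\Ocal$-lattices at bounded distance from a given one. Quasi-isogenies respect the above decompositions, so the finiteness in (3) follows. Finally, $Y^\vee$ has $a$-number one. Hence the nilpotent part of $F$ on $\Lie Y^\vee$ is a single Jordan block. In the inert case this block alternates between the two eigenspaces. In both cases $\ker\Phi$ is a line.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-Z}]
The operator $F$ factors as
\[
(\Lie\Acal)^{(p)}\hookrightarrow H_1^{\mathrm{dR}}(\Acal)\to\Lie\Acal,
\]
and the first map is horizontal. Let $w$ be a nowhere vanishing local section of an eigenspace, on a scheme smooth over $S$. At a zero of $Fw$, the horizontal section $w^{(p)}$ gives a nonzero vector of the Hodge filtration. The differential of $Fw$ is the Kodaira--Spencer map evaluated on this vector. It is therefore surjective onto the eigenspace containing $Fw$. So the zero scheme of $Fw$ is smooth, of codimension equal to the rank of that eigenspace.

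In the inert case, take for $w$ a generator of $\ell$. Then $\{F\ell=0\}$ has codimension $r$ in $\PP$, and its image in $S$ has codimension $\geq r-s+1\geq3$. This image misses $S_0$, and it misses $S_1$ because $X$ is geometrically constant on this stratum of codimension one. With Lemma \ref{lem-newton}(1), this proves the assertions on $U$.

Next take for $w$ a generator of $\ell$ in the split case, and its image under $F$ in the inert case. We find that $D_1=\{\Phi\ell=0\}$ is smooth of codimension $s$ in $\PP|_U$. Now $Z$ is locally defined by $s-1$ equations, and $D_1$ by one more. Hence $Z$ is smooth along $D_1$. Outside $D_1$ it is \'etale over $S$, since the equation $\Phi(\xi)=\xi$ is \'etale.

A stable line is either spanned by a fixed vector or contained in $\ker\Phi$. At every point of $D\cap U$ this kernel is a line. This gives the remaining assertions.
\end{proof}

\subsection{The volume computation}\label{sec-proof-vol}

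We keep the notation of \S\ref{sec-22} and prove Lemma \ref{lem-vol}.

\paragraph{Part (1).}
A line $\ell\subset\ker\Phi$ is the Lie algebra of a height one subgroup $G_\ell\subset X$, and $\tau$ is the modification $X\to X/G_\ell$. So $\tau$ extends to the closure of $D_1$ in $\PP$. The complement of $D_1$ in this closure has dimension $\leq1$, because $\dim(S\setminus U)\leq1$ and $\Phi=0$ only at the finitely many superspecial points.

The boundary strata of $S^{\min}$ have dimension $\leq1$ and are generically ordinary. Hence the closure of $D$ meets the boundary in a finite set. On the closure of the graph of $\tau$ in $S^{\min}\times S^{\min}$, one coordinate is in the boundary if and only if the other is, since good reduction is invariant under isogeny. It follows that the normalization $N_0$ of the graph of $N\dashrightarrow S^{\min}$ has no exceptional divisor over $N$. This proves (1) for $n=0$. In general, let $N_n$ be the normalization of $N_0$ along $\tau^n$, composed with a suitable power of Frobenius, and apply Lemma \ref{lem-tau}.

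\paragraph{Part (2).}
Choose a normal projective model of $C$ on which $\ell$ extends, and on which both the projection and $\tau$ extend to maps to a toroidal compactification. The subgroup $G_\ell$ extends inside the semi-abelian scheme $\Acal$, and there is an exact sequence
\[
0\to\ell\to\Lie\Acal\to\Lie(\Acal/G_\ell)\to\ell^p\to0 .
\]
The scheme $\tau^*\Acal$ is related to $\Acal/G_\ell$ by an isogeny prime to $\mathfrak p$. Therefore $\tau^*\omega=\omega+(p-1)h$ on this model.

The $\mathfrak p$-part $\Hcal$ of de Rham homology extends as an $F$-zip (\cite[Theorem 6.2.1]{GK19}). This gives exact sequences
\[
0\to\Omega\to\Hcal\to\Ecal\to0,\qquad 0\to\Ecal^{(p)}\to\Hcal\to\Omega^{(p)}\to0 .
\]
Hence $\ch_i\Hcal=p^i\ch_i\Hcal$, and so $\ch_i\Hcal=0$ for $i>0$. Since $\Phi\ell=0$, the line $\ell^p$ is a subbundle of $\Omega$. The Chern roots of $\Hcal$ are thus $-h$, $h-\omega$, $-ph$ and $\omega+ph$. The vanishing of $\ch_2$ and $\ch_3$ reads
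\[
(p^2+1)h^2+(p-1)h\omega+\omega^2=0,\qquad (p-1)h^2\omega+h\omega^2=0 .
\]
It follows that $(\omega^3,h\omega^2,h^2\omega,h^3)$ is proportional to $(2p,p-1,-1,0)$. This gives
\[
\omega_1^3=\omega_0^3,\qquad \omega_0^2\omega_1=\omega_0\omega_1^2=\tfrac12\sigma\,\omega_0^3 ,
\]
which is (2) for $n=0$. If $\tau$ maps $C$ to $C'$, then $\tau^*$ multiplies these volumes by a constant, the degree of $\tau$. The equality $\omega_1^3=\omega_0^3$ shows that this constant is $(\omega^3\cdot C)/(\omega^3\cdot C')$. So (2) follows by induction on $n$.

\paragraph{Part (3).}
The map $\pi$ has degree $p+1$. Over a generic point of $D$ there is exactly one point of $D_0$, and $\pi$ is \'etale there. So $\pi_*D_0=D$ and $\pi_*D_1=pD$, whence $(\omega^3\cdot N)=p(p-1)d$.

We have $\omega_{n+1}=\sigma\omega_n-\omega_{n-1}$, so that $a\omega_n+b\omega_{n+1}=-b\omega_{n-1}+(a+\sigma b)\omega_n$. The change in the cubic of (2) across the ray of $\omega_n$ is therefore
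\[
\Psi(a,b)-\Psi(-b,a+\sigma b)=\tfrac12(\sigma-2)^2(\sigma+1)\,b^3=\frac{(p-1)^3(p^3-1)}{2p^3}\,b^3 .
\]
For the class $\omega+th$ we have $b=(k_nt-j_n)/(p-1)$, because $k_nj_{n+1}-j_nk_{n+1}=p-1$. Thus, for $0\leq t<p$,
\[
\frac{\vol_N(\omega+th)}{p(p-1)d}=1+\frac{3(p-1)}{2p}\,t-\frac3{2p}\,t^2
+\frac{p^3-1}{2p^3}\sum_{n\geq1}\max(0,k_nt-j_n)^3 .
\]
The quadratic polynomial has integral $p(p+1)/4$ over $[0,p]$. The $n$-th term of the sum has integral $p^{4-4n}/(4k_n)$. Hence the left side of (3) equals
\[
(p+1)d\left(p^2+1+\frac{p^3-1}2\sum_{n\geq1}\frac{p^{2-4n}}{p^n+p^{1-n}}\right).
\]
We have
\[
\frac{p^{2-4n}}{p^n+p^{1-n}}=p^{1-3n}-p^{-n}+\frac1{p^n+p^{1-n}},\qquad
\sum_{n\geq1}(p^{1-3n}-p^{-n})=-\frac{p^2+1}{p^3-1}.
\]
Finally, Jacobi's two-square theorem gives the identity
\[
\sum_{n\geq0}\frac{z^n}{1+z^{2n+1}}=\Bigl(\sum_{n\geq0}z^{n(n+1)}\Bigr)^2 .
\]
At $z=1/p$ it shows that $\sum_{n\geq1}(p^n+p^{1-n})^{-1}=\vartheta^2/p$. Substituting, we obtain $\mathsf V$. \qed

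\end{document}
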